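\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\tF}{\tilde F}

\begin{document}
\title{Virtually free pro-$p$ groups and products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zalesskii's theorem that a virtually free pro-$p$ group of any rank has an action on a pro-$p$ tree whose vertex stabilizers are finite. The group acts on a finite product of trees, and a basis extension lemma over $\F_p$ brings the dimension down to one. No integral representation theory and no earlier result on the structure of virtually free pro-$p$ groups is used.
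\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. A pro-$p$ group is called virtually free if one of its open subgroups is free pro-$p$. Serre \cite{Se65} proved that such a group is free as soon as it has no torsion, and the discrete counterpart is due to Stallings \cite{St} and Swan \cite{Sw}. When torsion is allowed, the work of Karrass, Pietrowski and Solitar \cite{KPS}, Cohen \cite{C} and Scott \cite{Sco} provides every discrete virtually free group with an action on a tree having finite stabilizers.

In the pro-$p$ category, extensions of a free group by a group of order $p$ were described by Scheiderer \cite{Sch} and by Herfort, Ribes and Zalesskii \cite{HRZ}. Herfort and Zalesskii \cite{HZ13} settled the finitely generated case, and Zalesskii \cite[Theorem 1.1]{Z19} then obtained the general statement. Our purpose is to give a simpler proof of it.

\begin{thm}[Zalesskii]\label{main}
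Every virtually free pro-$p$ group admits an action on a pro-$p$ tree in which all vertex stabilizers are finite.
\end{thm}

As in \cite{HZ13} and \cite{Z19}, the tree comes from an embedding into a better group. The split case of the next statement is \cite[Theorem 1.3]{Z19}.

\begin{thm}\label{embedding}
Let $F$ be an open normal free pro-$p$ subgroup of a pro-$p$ group $G$ and put $H=G/F$. There exist a free pro-$p$ group $\tF\geq F$, an action of $H$ on $\tF$ permuting a basis, and an embedding $G\to\tF\rtimes H$ that induces the identity on $F$ and on $H$. If $G=F\rtimes H$, the action on $\tF$ can be chosen to extend the given action on $F$.
\end{thm}

The proof in \cite{Z19}, the only one known to us in arbitrary rank, is an induction on $|H|$. It relies on the structure theorem for $|H|=p$ and a theorem on lifting torsion from \cite{Z04}, on the infinitely generated version \cite{MSZ} of Weiss' theorem \cite{W} and a further generalization of it, on the Kurosh subgroup theorem, and on profinite HNN-extensions \cite{HZ07}. We need none of these, nor Serre's theorem.

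Our argument has three steps. In Section \ref{s-bases} we show that an $\F_p[H]$-module has an invariant basis if it has a \emph{finite} resolution by permutation modules whose differentials respect the fixed point sets. In Section \ref{s-product} we obtain such a resolution from the action of $G$ on a product of $|H|$ Cayley trees of $F$. In Section \ref{s-embedding} we identify the resolved module with the Frattini quotient of an explicit free pro-$p$ group $\tF$ and lift the invariant basis to $\tF$.

The ingredients have well-known sources. The action on a product is Serre's construction \cite{Se71}; permutation complexes of this kind for profinite groups were studied by Symonds \cite{Sy07}. Lemma \ref{extension} is a profinite form, in the language of bases, of the fact that monomorphisms between projective coefficient systems of a $p$-group in characteristic $p$ split. That fact, and its use to split a bounded complex from the left, appear in Symonds \cite[Section 4]{Sy04}; for related splitting theorems see Bouc \cite{B} and Kropholler and Wall \cite{KW}. Our group $\tF\rtimes H$ takes the place of the HNN-extension of \cite{HZ07} used in \cite{Z19}. What we add is the observation that these ideas together prove Theorem \ref{main}. The other results of \cite{Z19}, on HNN-decompositions and on finite centralizers, are not treated here.

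\medskip
{\bf Notation}
\medskip

Maps are continuous, subgroups and spans are closed, and vector spaces are profinite $\F_p$-vector spaces. Groups act on the left. We write $H_a$ for the stabilizer of $a$ in $H$, $A^H$ for the set of fixed points, $I_H$ for the augmentation ideal and $M_H$ for the coinvariants of a module $M$. The Frattini subgroup of $F$ is $\Phi(F)$.

\section{Preliminaries}

This section lists the standard facts on which the proof depends.

\subsection{Vector spaces}\label{ss-vector}

A subset of a profinite group \emph{converges to the identity} if every neighbourhood of the identity contains all but finitely many of its elements. A subset $B$ of a vector space $V$ that converges to $0$ defines a linear map $\prod_B\F_p\to V$. We call $B$ \emph{independent} if this map is injective, and a \emph{basis} if it is bijective. By duality with discrete vector spaces, every vector space has a basis and every closed subspace has a closed complement. Hence independent sets extend to bases, and linear surjections have linear sections.

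For a pointed profinite space $(A,*)$ we denote by $\F_p[[A,*]]$ the free profinite vector space on $A$ with $*$ set equal to $0$. If $H$ is a finite $p$-group, then $I_H\subset\F_p[H]$ is nilpotent, so every non-zero $\F_p[H]$-module contains a non-zero fixed vector.

\subsection{Free pro-$p$ groups}\label{ss-free}

Open subgroups of free pro-$p$ groups, free pro-$p$ products of two free pro-$p$ groups, and free pro-$p$ groups $F(D,o)$ on pointed profinite spaces are all free on sets converging to $1$; see \cite[Chapters 3 and 7]{RZ}. By a basis of a free pro-$p$ group we always mean such a set. We use three further facts.

\begin{enumerate}
\item[(i)] Let $S$ be a basis of $F$. The Cayley graph $\Gamma=\Gamma(F,S)$ is the profinite graph $F\times(S\cup\{1\})$ with vertex set $F=F\times\{1\}$, in which $(f,s)$ goes from $f$ to $fs$. It is a pro-$p$ tree \cite[Section 2.5]{R}. That is, if $(\Gamma^*,*)$ is $\Gamma$ with its vertex set collapsed to a point, then
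\[
0\to\F_p[[\Gamma^*,*]]\to\F_p[[F]]\to\F_p\to0,\qquad (f,s)\mapsto fs-f,
\]
is exact (equivalently, the same holds over $\Z_p$). In particular, $H_i(F,\F_p)=0$ for $i\geq2$.

\item[(ii)] A subset $B$ of a free pro-$p$ group $F$ that converges to $1$ and maps bijectively onto a basis of $F/\Phi(F)$ is a basis of $F$. Indeed, $F(B)\to F$ is bijective on Frattini quotients, hence onto. It splits because $F$ is free, and the splitting is onto for the same reason as before.

\item[(iii)] An epimorphism of profinite groups has a continuous set-theoretic section that preserves the identity \cite[Proposition 2.2.2]{RZ}.
\end{enumerate}

\subsection{Simplicial spaces}\label{ss-simplicial}

For a simplicial profinite space $Y$, the spaces $\F_p[[Y_i]]$ form a chain complex whose differential $d$ is the alternating sum of the face maps. Factoring out the span of the degenerate simplices gives the \emph{normalized} complex, which has the same homology \cite[Theorem 8.3.8]{We}.

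We call $Y$ \emph{acyclic} if its chain complex is a resolution of $\F_p$. A finite product of acyclic simplicial profinite spaces is acyclic. This follows from the Eilenberg--Zilber theorem \cite[Theorem 8.5.1]{We} and the K\"unneth formula, because the dual of $\F_p[[Y_i\times Y'_j]]$ is the ordinary tensor product of the duals of $\F_p[[Y_i]]$ and $\F_p[[Y'_j]]$.

\section{Admissible bases}\label{s-bases}

In this section $H$ is a finite $p$-group.

\begin{defi}
Let $(A,*)$ be a pointed profinite $H$-space, with $*$ fixed by $H$, and let $V=\F_p[[A,*]]$. For $P\leq H$ put $V[P]=\F_p[[A^P,*]]\subseteq V^P$. A subset $E$ of $V$ is \emph{admissible} if it is independent and $H$-invariant, and $e\in V[H_e]$ for all $e\in E$.
\end{defi}

\begin{lem}\label{extension}
Every admissible subset $E$ of $V$ is contained in an admissible basis of $V$.
\end{lem}

\begin{proof}
Let $\caP$ be a set of representatives of the conjugacy classes of subgroups of $H$. For $P\in\caP$ consider the trace map
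\[
t_P:V[P]\to V,\qquad v\mapsto\sum_{hP\in H/P}hv.
\]
We claim that
\begin{enumerate}
\item[(a)] the sum of the subspaces $t_P(V[P])$, $P\in\caP$, is direct;
\item[(b)] $\ker t_P=I_N V[P]+\sum_{Q>P}V[Q]$, where $N=N_H(P)$.
\end{enumerate}
Suppose first that $A$ is finite. For $a\in A^P\setminus\{*\}$, the vector $t_P(a)$ is $[H_a:P]$ times the sum of the orbit $Ha$. So it is $0$ if $H_a>P$, and it is the orbit sum if $H_a=P$. Two points with stabilizer $P$ lie in the same $H$-orbit if and only if they lie in the same $N$-orbit. This proves (a) and (b). In general, write $A$ as an inverse limit of finite pointed $H$-sets $A_j$. Then $A^Q=\varprojlim A_j^Q$ for all $Q\leq H$, and (a), (b) pass to the limit, since $\varprojlim$ is exact on finite vector spaces.

For $P\in\caP$, form a set $E_P\subseteq V[P]$ by choosing one element with stabilizer $P$ from each orbit in $E$ isomorphic to $H/P$. The vectors $t_P(e)$, $e\in E_P$, are the sums of distinct orbits in $E$, so they are independent. Extend them to a basis of $t_P(V[P])$ and lift the new vectors by a linear section of $t_P$. We obtain a set $B_P$ converging to $0$, with $E_P\subseteq B_P\subseteq V[P]$, which $t_P$ maps bijectively onto a basis of $t_P(V[P])$. Define a map of $\F_p[H]$-modules
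\[
\varphi:L=\bigoplus_{P\in\caP}\ \prod_{b\in B_P}\F_p[H/P]\longrightarrow V
\]
by sending the coset $hP$ in the factor indexed by $b$ to $hb$.

The orbit sums in the factors form a basis of $L^H$, and $\varphi$ sends them to the vectors $t_P(b)$. By (a), $\varphi$ is injective on $L^H$. Thus $\ker\varphi$ has no non-zero fixed vector, and $\varphi$ is injective.

Next we show that $V[P]\subseteq\varphi(L)$ for all $P\leq H$, by downward induction on $|P|$. As $\varphi(L)$ is $H$-invariant, we may assume that $P\in\caP$. The space $V[P]$ is spanned by $B_P$ and $\ker t_P$, so (b) and the induction hypothesis give
\[
V[P]\subseteq\varphi(L)+I_NV[P].
\]
Iterating this inclusion and using the nilpotency of $I_N$, we get $V[P]\subseteq\varphi(L)$. For $P=1$ this says that $\varphi$ is onto.

So $\varphi$ is an isomorphism. Therefore $\bigcup_{P\in\caP}HB_P$ is an invariant basis of $V$ containing $E$, and each $b\in B_P\subseteq V[P]$ has stabilizer exactly $P$. This basis is admissible.
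\end{proof}

\begin{prop}\label{resolution}
Let
\[
0\to C_n\xrightarrow{d}\cdots\xrightarrow{d}C_1\xrightarrow{d}M\to0
\]
be an exact sequence of profinite $\F_p[H]$-modules, where $C_i=\F_p[[A_i,*]]$ for pointed profinite $H$-spaces $A_i$. Suppose that
\begin{equation}\label{fixed}
d(C_i[P])\subseteq C_{i-1}[P]\qquad\text{for all }P\leq H\text{ and }i\geq2.
\end{equation}
Then $M$ has an $H$-invariant basis $B$ such that $b\in d(C_1[H_b])$ for all $b\in B$.
\end{prop}

\begin{proof}
We argue downwards from $i=n$. Suppose that the kernel of $d$ on $C_i$ has a basis $E$ that is admissible in $C_i$; for $i=n$ take $E=\emptyset$. By Lemma \ref{extension}, $E$ extends to an admissible basis $E\sqcup E'$ of $C_i$. Then $d$ maps $E'$ bijectively and equivariantly onto a basis of $d(C_i)$. Hence $H_{de}=H_e$, and so $de\in d(C_i[H_{de}])$, for every $e\in E'$. If $i=1$, we take $B=d(E')$. If $i>1$, then exactness and \eqref{fixed} show that $d(E')$ is an admissible basis of the kernel of $d$ on $C_{i-1}$, and the induction continues.
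\end{proof}

\begin{example}
Condition \eqref{fixed} cannot be dropped. If $|H|=p>2$, the cokernel of the inclusion $\F_p\to\F_p[H]$ of the fixed vectors is indecomposable of dimension $p-1$, so it has no invariant basis.
\end{example}

\section{The product of trees}\label{s-product}

From now on $F$ is an open normal free pro-$p$ subgroup of a pro-$p$ group $G$. We put $H=G/F$ and $n=|H|$.

Let $X$ be the set of maps $x:G\to F$ such that $x(fg)=f\,x(g)$ for all $f\in F$ and $g\in G$. Evaluation on a transversal of $F$ in $G$ identifies $X$ with the profinite space $F^n$. The group $G$ acts continuously on $X$ by $(gx)(g')=x(g'g)$. Put
\[
D=\{x\in X\mid x(1)=1\}.
\]
Since $(fx)(1)=f\,x(1)$ for $f\in F$, the map $F\times D\to X$, $(f,x)\mapsto fx$, is a homeomorphism.

Let $J$ be the kernel of the augmentation $\F_p[[X]]\to\F_p$. It is spanned by the differences $y-x$ with $x,y\in X$. We shall apply Proposition \ref{resolution} to the $\F_p[H]$-module $J_F$. For $P\leq H$, call a pair $(x,y)\in X\times X$ \emph{$P$-stable} if its orbit under the diagonal action of $F$ is fixed by $P$.

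\begin{prop}\label{module}
The module $J_F$ has an $H$-invariant basis $B$ such that each $b\in B$ lies in the span of the classes of the differences $y-x$ with $(x,y)$ an $H_b$-stable pair.
\end{prop}

\begin{proof}
Choose a basis $S$ of $F$. Let $T_i$ be the closed subset of $F^{i+1}$ consisting of the tuples
\[
(f,\dots,f,fs,\dots,fs),\qquad f\in F,\ s\in S\cup\{1\}.
\]
With deletion and repetition of an entry as face and degeneracy maps, these sets form a simplicial profinite space $T$. Its normalized chain complex is the chain complex of $\Gamma(F,S)$, so $T$ is acyclic by \ref{ss-free}(i). Now put
\[
Y_i=\{(x_0,\dots,x_i)\in X^{i+1}\mid (x_0(g),\dots,x_i(g))\in T_i\ \text{ for all }g\in G\}.
\]
This defines a simplicial profinite $G$-space $Y$ with $Y_0=X$. As $T_i$ is invariant under left multiplication by $F$, evaluation on a transversal identifies $Y$ with $T^n$. Hence $Y$ is acyclic by \ref{ss-simplicial}. Along a simplex $(x_0,\dots,x_i)$ of $Y$ each of the $n$ coordinates changes at most once, so every simplex of dimension $i>n$ is degenerate.

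Each $Y_i$ is the product of $F$ and the closed subspace defined by $x_0\in D$. Thus the chain complex of $Y$ is a resolution of $\F_p$ by free profinite $\F_p[[F]]$-modules. Its $F$-coinvariants form the chain complex of the simplicial profinite $H$-space $Z=F\backslash Y$. The homology of $Z$ is therefore $H_*(F,\F_p)$, which vanishes in degrees $\geq2$.

For $i\geq1$ let $A_i$ be $Z_i$ with its closed subset of degenerate simplices collapsed to a point $*$. Then $C_i=\F_p[[A_i,*]]$ is the $i$-th term of the normalized complex of $Z$, and $C_i=0$ for $i>n$. Consequently
\[
0\to C_n\to\cdots\to C_1\to C_1/d(C_2)\to0
\]
is exact. It satisfies \eqref{fixed}, because the faces of a $P$-fixed simplex of $Z$ are $P$-fixed.

Finally, the sequence $\F_p[[Y_2]]\to\F_p[[Y_1]]\to J\to0$ is exact, and it remains so on taking $F$-coinvariants. A degenerate edge $(x,x)$ is the boundary of $(x,x,x)$. Hence $C_1/d(C_2)=J_F$, with the $F$-orbit of an edge $(x,y)$ corresponding to the class of $y-x$. Since $C_1[P]$ is spanned by the $F$-orbits of $P$-stable edges, the result follows from Proposition \ref{resolution}.
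\end{proof}

\section{The embedding}\label{s-embedding}

We now realize $J_F$ as a Frattini quotient. Fix a point $o\in D$ and form the free pro-$p$ group
\[
\tF=F\amalg F(D,o).
\]
Let $\omega:D\to F(D,o)$ be the canonical map, so that $\omega(o)=1$. Define $u:X\to\tF$ by $u(fx)=f\,\omega(x)$ for $f\in F$ and $x\in D$, and put
\[
\gamma(x,y)=u(x)^{-1}u(y)\qquad(x,y\in X).
\]
By a \emph{cocycle} with values in a pro-$p$ group $K$ we mean a map $c:X\times X\to K$ such that
\[
c(x,y)\,c(y,z)=c(x,z),\qquad c(fx,fy)=c(x,y)
\]
for all $x,y,z\in X$ and $f\in F$. Since $u$ is $F$-equivariant, $\gamma$ is a cocycle. Its values generate $\tF$, because $\gamma(o,fo)=f$ for $f\in F$ and $\gamma(o,x)=\omega(x)$ for $x\in D$.

\begin{lem}\label{group}
\begin{enumerate}
\item[(i)] Every cocycle $c:X\times X\to K$ equals $\alpha\circ\gamma$ for a unique homomorphism $\alpha:\tF\to K$.
\item[(ii)] The rule ${}^{gF}\gamma(x,y)=\gamma(gx,gy)$ defines an action of $H$ on $\tF$, and
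\[
\iota:G\to\tF\rtimes H,\qquad g\mapsto(\gamma(o,go),\,gF),
\]
is an embedding that induces the identity on $F$ and on $H$.
\item[(iii)] There is an $H$-equivariant epimorphism $\theta:\tF\to J_F$ with kernel $\Phi(\tF)$ that sends $\gamma(x,y)$ to the class of $y-x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $f\in F$ and $x\in X$ we have
\begin{equation}\label{cocycle}
c(o,fx)=c(o,fo)\,c(fo,fx)=c(o,fo)\,c(o,x).
\end{equation}
In particular, $f\mapsto c(o,fo)$ is a homomorphism. Also $c(o,o)=1$. So there is a homomorphism $\alpha$ with $\alpha(f)=c(o,fo)$ for $f\in F$ and $\alpha(\omega(x))=c(o,x)$ for $x\in D$. By \eqref{cocycle}, $\alpha(u(x))=c(o,x)$ for all $x\in X$. Therefore $\alpha(\gamma(x,y))=c(o,x)^{-1}c(o,y)=c(x,y)$. Uniqueness holds because the values of $\gamma$ generate $\tF$.

(ii) As $F$ is normal in $G$, the map $(x,y)\mapsto\gamma(gx,gy)$ is a cocycle for each $g\in G$. By (i) it defines an endomorphism $\alpha_g$ of $\tF$. Uniqueness gives $\alpha_{gg'}=\alpha_g\alpha_{g'}$, and $\alpha_f=\mathrm{id}$ for $f\in F$, so we have an action of $H$. The identity
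\[
\gamma(o,gg'o)=\gamma(o,go)\,\gamma(go,gg'o)=\gamma(o,go)\cdot{}^{gF}\gamma(o,g'o)
\]
says that $\iota$ is a homomorphism. Its kernel lies in $F$, and $\iota(f)=(f,1)$ for $f\in F$. So $\iota$ is injective.

(iii) The map sending $(x,y)$ to the class of $y-x$ is a cocycle, so (i) provides $\theta$. It is equivariant on the generators, and it factors through $\tF/\Phi(\tF)$. Conversely, $u$ induces a linear map $\F_p[[X]]\to\tF/\Phi(\tF)$ that sends $y-x$ to $\gamma(x,y)\Phi(\tF)$. Its restriction to $J$ is thus $F$-invariant and factors through $J_F$. The two maps between $\tF/\Phi(\tF)$ and $J_F$ are mutually inverse on generators.
\end{proof}

Both theorems of the Introduction can now be deduced.

\begin{proof}[Proof of Theorem \ref{embedding}]
Take $\tF$, $\iota$ and $\theta$ from Lemma \ref{group}, and take the basis $B$ of $J_F$ from Proposition \ref{module}. If $(x,y)$ is $P$-stable, then $\gamma(x,y)$ belongs to the subgroup $\tF^P$ of $P$-fixed elements. As $\theta(\tF^P)$ is a closed subspace of $J_F$, it follows that $b\in\theta(\tF^{H_b})$ for all $b\in B$.

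For each $P\leq H$ choose, by \ref{ss-free}(iii), a continuous section $\sigma_P:\theta(\tF^P)\to\tF^P$ of $\theta$ with $\sigma_P(0)=1$. Let $B_0$ be a set of representatives of the $H$-orbits in $B$ and put
\[
\tilde B=\{{}^h\sigma_{H_b}(b)\mid b\in B_0,\ h\in H\}.
\]
This set is $H$-invariant. It converges to $1$, since $B$ converges to $0$ and there are only finitely many maps ${}^h\sigma_P$. As $H_b$ fixes $\sigma_{H_b}(b)$, the map $\theta$ takes $\tilde B$ bijectively onto $B$. By \ref{ss-free}(ii), $\tilde B$ is a basis of $\tF$.

If $G=F\rtimes H$, choose the point $o\in D$ defined by $o(fh)=f$. It is fixed by $H$, so $\iota(h)=(1,h)$ for $h\in H$. Since $\iota$ is a homomorphism, the action of $H$ on $\tF$ extends its action on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be virtually free. The core $F$ of an open free pro-$p$ subgroup is open, normal and free pro-$p$. Embed $G$ in $\tF\rtimes H$ by Theorem \ref{embedding}, and let $\tilde B$ be an $H$-invariant basis of $\tF$. The formula
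\[
(w,h)\cdot(v,b)=(w\,{}^hv,\ {}^hb),\qquad w,v\in\tF,\ h\in H,\ b\in\tilde B\cup\{1\},
\]
defines a continuous action of $\tF\rtimes H$ on the pro-$p$ tree $\Gamma(\tF,\tilde B)$, compatible with both incidence maps. It is transitive on the vertices, and the stabilizer of the vertex $1$ is $H$. Hence every vertex stabilizer in $G$ has order at most $[G:F]$.
\end{proof}

\begin{rem}
If $G$ is finitely generated, then $\tF$ in Theorem \ref{embedding} can be taken of finite rank. Indeed, $F$ is a free factor of the group $\tF$ constructed above, so the finite space $F/\Phi(F)$ embeds in $\tF/\Phi(\tF)=\prod_{\tilde B}\F_p$. It still embeds in $\prod_{B'}\F_p$ for some finite $H$-invariant subset $B'$ of $\tilde B$. The equivariant projection $\tF\to F(B')$ then maps a basis of $F$ bijectively onto part of a basis of $F(B')$. So it is injective on $F$, and $G$ embeds in $F(B')\rtimes H$.
\end{rem}

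\end{document}
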